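\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb F}
\def\A{\mathbb A}
\def\PP{\mathbb P}
\def\fqs{\mathbb{F}_{q^2}}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title[Genera of maximal curves beyond the Hermitian quotients]
{Superpolynomially many genera of $\mathbb{F}_{q^2}$-maximal curves which do
not arise from quotients of the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=p^n$ with $p$ a fixed prime, and let $\Gamma(q^2)$ be the set of genera
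of $\fqs$-maximal curves. The main supply of elements of $\Gamma(q^2)$ has been
the Galois quotients of the Hermitian curve $\cH_q$. We prove that
$\Gamma(q^2)$ has at least $n^{c\log n}$ elements for every large $n$, with
$c=c(p)>0$, and that for prime $n$ this bound persists after the genera of all
Galois quotients of $\cH_q$ are removed. For $p=2$ and $n$ prime, almost every
integer up to $n^{2-\varepsilon}$ lies in $\Gamma(q^2)$, while almost none is
the genus of such a quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^n$. By a curve we mean a non-singular, projective,
absolutely irreducible one. A curve of genus $g$ over $\fqs$ has at most
$q^2+1+2gq$ rational points, and it is $\fqs$-maximal when equality holds. The
basic question about such curves is to describe the spectrum $\Gamma(q^2)$, the
set of their genera.

The largest element of $\Gamma(q^2)$ is the genus $q(q-1)/2$ of the Hermitian
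curve $\cH_q:y^q+y=x^{q+1}$. Maximality passes to subcovers
\cite[Proposition 6]{L}, so $\Gamma(q^2)$ contains
$$\Gamma_{\cH}(q^2)=\{g(\cH_q/G)\mid G\le\PGU(3,q)\}.$$
The study of $\Gamma_{\cH}(q^2)$ began with Garcia, Stichtenoth and Xing
\cite{GSX}, and Montanucci and Zini \cite{MZ} listed its elements for
$q\equiv1\pmod 4$. It is then natural to ask how much of the spectrum such a
list leaves out. The following results bear on this question.
\begin{itemize}
\item For $q\ge125$ the two sets agree above $(q^{5/3}-2q+q^{2/3})/2$; this is
due to Ma and Wang \cite{MW}.
\item There are families of maximal curves which are not quotients of $\cH_q$,
starting with that of Giulietti and Korchm\'aros \cite{GK}; see also
\cite{GGS,BM,MW2}. The genera of these curves and of their quotients depend on
a bounded number of exponents and divisors.
\item For fixed $g$ and $q\to\infty$, some curves of genus $g$ come within
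$o(q)$ of the upper bound \cite{BHLR}. The equidistribution argument behind
this fact does not yield equality.
\end{itemize}

Fix $p$. The $p$-subgroups of $\PGU(3,q)$ account for about $n^2$ genera. How
many the other subgroups add depends on the factorization of $q^6-1$. We know
of no earlier lower bound for $|\Gamma(q^2)|$ which holds for all large $n$ and
exceeds every power of $n$. In this paper we prove the following.
\begin{enumerate}
\item If $1\le h_1\le\dots\le h_k$ and $n\ge20h_k^2p^k$, then
\begin{equation}\label{genus}
g=\frac{p-1}{2}\sum_{i=1}^k p^{\,h_i+i-1}
\end{equation}
belongs to $\Gamma(q^2)$. No divisibility condition is imposed on $n$.
\item As $n\to\infty$, we have $|\Gamma(q^2)|\ge n^{(1/8-o(1))\log_pn}$.
\item For every large prime $n$,
$$|\Gamma(q^2)\setminus\Gamma_{\cH}(q^2)|\ge 2^{(\log_pn)^2/300}.$$
\item Let $p=2$ and $0<\varepsilon<1$. As $n\to\infty$ through the primes, a
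proportion $1-o(1)$ of the positive integers up to $n^{2-\varepsilon}$ lies in
$\Gamma(q^2)\setminus\Gamma_{\cH}(q^2)$.
\end{enumerate}
These results fall short of a determination of $\Gamma(q^2)$. The genera
\eqref{genus} are at most $p^{O(\sqrt n)}$, far below the range of \cite{MW}.
Also, (3) and (4) concern Galois quotients: we do not exclude that a non-Galois
subcover of $\cH_q$ has one of these genera.

Our curves are fibre products of Artin--Schreier curves $y^p-y=xR(x)$ with $R$
additive. Van der Geer and van der Vlugt \cite{GV1,GV2} used such products to
obtain supersingular curves of every genus in characteristic $2$; for the
genera \eqref{genus} in odd characteristic see also \cite{KP}. The maximality
of a single factor is well understood \cite{CO,ITT1,ITT2}. The new point is to
make all the $(p^k-1)/(p-1)$ cyclic subcovers maximal at once, over a
prescribed field, when their genera differ. We place the product in a
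one-parameter family in which every cyclic subcover, after its own rescaling of
$x$, specializes to a maximal curve. We then bound the monodromy group of the
family by an argument of Blichfeldt \cite{Bl}. The finiteness of such monodromy
groups is well known; see \cite{KT}.

Section \ref{sec:prel} collects the facts we need on exponential sums and on
$\PGU(3,q)$. Section \ref{sec:constr} contains the construction and the proofs
of (1) and (2). In Section \ref{sec:list} we show that, for prime $n$, the
small elements of $\Gamma_{\cH}(q^2)$ occupy very few residue classes modulo
$n$, and we deduce (3) and (4).

\section{Preliminary results}\label{sec:prel}

Fix a primitive $p$-th root of unity $\zeta$, and write $\Tr$ for the absolute
trace of a finite field of characteristic $p$. For
$\varphi\in\F_{q^{2r}}[x]$ put
$$S_r(\varphi)=\sum_{x\in\F_{q^{2r}}}\zeta^{\Tr\varphi(x)},\qquad
S(\varphi)=S_1(\varphi).$$
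The sums $S(\lambda\varphi)$, $\lambda\in\F_p^*$, are Galois conjugates. Hence
they all coincide as soon as one of them is rational.

We say that $\varphi$ has \emph{level} $h$ if $\varphi(x)=xR(x)$ with
$R(x)=\sum_{j=0}^ha_jx^{p^j}$ and $a_h\ne0$. In this case
$Q(x)=\Tr\varphi(x)$ is a quadratic form over $\F_p$, with polar form
$B(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $p^*=(-1)^{(p-1)/2}p$ for odd $p$, let $2^*=2$,
and put
$$\Sigma_h=\{0\}\cup\{\pm(\sqrt{p^*})^{\,j}\mid 0\le j\le2h\}.$$
This set consists of $4h+3$ algebraic integers, all of whose conjugates have
absolute value at most $p^h$.

\begin{lemma}\label{values}{\rm (see \cite{GV1})}
If $\varphi\in\F_{q^{2r}}[x]$ has level $h\ge1$, then the radical of $B$ has
dimension at most $2h$, and $q^{-r}S_r(\varphi)\in\Sigma_h$.
\end{lemma}

\begin{proof}
We have $B(x,y)=\Tr\big(y^{p^h}E(x)\big)$, where
$E(x)=R(x)^{p^h}+\sum_j(a_jx)^{p^{h-j}}$ has degree $p^{2h}$. So the radical
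has some dimension $j\le 2h$. The usual evaluation of the Gauss sum of a
quadratic form in $2nr$ variables gives $S_r(\varphi)=0$ or
$S_r(\varphi)^2=q^{2r}(p^*)^j$.
\end{proof}

The next lemma is also known (compare \cite{CO,ITT1,ITT2}). We include a proof
which covers every $p$.

\begin{lemma}\label{seed}
For $1\le h\le n$ there is $\varphi\in\fqs[x]$ of level $h$ with
$S(\varphi)=qp^h$.
\end{lemma}

\begin{proof}
We use induction on $h$. For odd $p$ we start at level $0$: the sum $S(ax^2)$
takes both values $\pm q$ as $a$ runs over $\fqs^*$.

For $p=2$ we start at level $1$. The elliptic curve $y^2+y=x^3$ is
$\F_4$-maximal, so $S(x^3)=\pm2q$. Choose $c\in\fqs$ with $S(x^3+c)=2q$, and
then $x_0\in\fqs$ with $\Tr(x_0^3+c)=0$. Replacing $x$ by $x+x_0$ gives
$S\big(x^3+(x_0+x_0^4)x^2\big)=2q$.

Now let $\varphi=xR(x)$ have level $h<n$ and $S(\varphi)=qp^h$. The form $Q$
has $(q^2+(p-1)qp^h)/p>p^{2h}$ zeros, so it has a zero $v$ outside the radical
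of $B$. Write $B(v,x)=\Tr(bx)$ with $b\ne0$. The polynomial
$A(x)=(x^p-x)/b$ maps $\fqs$ onto the hyperplane $B(v,x)=0$, with fibres of
size $p$. Since $Q(x)+\lambda B(v,x)=Q(x+\lambda v)$ for $\lambda\in\F_p$,
$$S(\varphi\circ A)=\sum_{\lambda\in\F_p}\sum_{x\in\fqs}
\zeta^{Q(x)+\lambda B(v,x)}=pS(\varphi).$$
Write $R(A(x))=\sum_{j=0}^{h+1}c_jx^{p^j}$, so that
$\varphi\circ A=b^{-1}(x^p-x)\sum_j c_jx^{p^j}$. Replacing each term
$cx^{p+p^j}$ with $j\ge1$ by $c^{1/p}x^{1+p^{j-1}}$ does not change the sum.
The resulting polynomial has level $h+1$. In fact, its coefficient of
$x^{1+p^{h+1}}$ is $-c_{h+1}/b$ if $h\ge1$, and $-2a_0/b^2$ if $h=0$, in which
case $p$ is odd.
\end{proof}

Let $\ell\ne p$ be a prime, and identify $\zeta$ with an element of
$\overline{\mathbb Q}_\ell$. For a polynomial $f$ on $\A^N$, let $\cL(f)$ be
the associated Artin--Schreier sheaf. We write $\chi_c$ for the geometric Euler
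characteristic with compact support and $\Sw_P$ for the Swan conductor at a
geometric point $P$.

\begin{theorem}\label{cohom}
\begin{itemize}
\item[(i)] {\rm (\cite[\S3.7]{De})} Let $f\in\fqs[t,x]$ have degree $D$ in $x$,
with $p\nmid D$, and let $U\subseteq\A^1$ be the open set where the coefficient
of $x^D$ does not vanish. Let $\pi:U\times\A^1\to U$ be the projection. Then
$R^i\pi_!\cL(f)=0$ for $i\ne1$, and $\cF=R^1\pi_!\cL(f)$ is lisse of rank
$D-1$. The Frobenius at $t\in U(\F_{q^{2r}})$ has trace $-S_r(f(t,x))$ on $\cF$.
\item[(ii)] {\rm (Grothendieck--Ogg--Shafarevich; \cite[2.3.1]{Ka})} A lisse
sheaf $\cF$ on a non-empty open set $U\subseteq\PP^1$ satisfies
$\chi_c(U,\cF)=\chi_c(U)\operatorname{rank}\cF-\sum_{P\notin U}\Sw_P(\cF)$.
\item[(iii)] {\rm (\cite{Bo})} If $f$ is a polynomial of total degree at most
$d$ in $N$ variables, then $|\chi_c(\A^N,\cL(f))|\le(4d+5)^N$.
\end{itemize}
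\end{theorem}

We now turn to $\cH_q$. For $1\ne\sigma\in\PGU(3,q)$ let $i(\sigma)$ be the
contribution of $\sigma$ to the degree of the different in Hilbert's formula.
It depends only on the group $\langle\sigma\rangle$, and it belongs to
$\{0,1,2,3,q+1,q+2\}$; see \cite[Section 2]{MZ}. Put $\theta(1)=q(q-1)$ and
$\theta(\sigma)=2-i(\sigma)$ for $\sigma\ne1$. The Riemann--Hurwitz formula
reads
\begin{equation}\label{RH}
2\,|G|\,g(\cH_q/G)=\sum_{\sigma\in G}\theta(\sigma).
\end{equation}

\begin{theorem}\label{borel}{\rm (\cite[Section 4]{GSX}; see also
\cite[Section 4.1]{MZ})}
Let $G\le\PGU(3,q)$ fix a point of $\cH_q(\fqs)$. There are integers
$e\mid(q^2-1)$, $0\le v\le 2n$ and $0\le w\le n$ such that, with
$\delta=\gcd(e,q+1)$,
$$g(\cH_q/G)=\frac{(p^{n-w}-1)(p^{n-v}-\delta+1)}{2e},\qquad
e\mid(p^v-1),\qquad \frac e\delta\,\Big|\,\gcd(p^w-1,q-1).$$
\end{theorem}

We only need the following coarse form of the classification of the subgroups
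of $\PGU(3,q)$.

\begin{lemma}\label{subgroups}
There is a constant $C_0=C_0(p)$ such that, if $n$ is prime, every
$G\le\PGU(3,q)$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $G$ fixes a point of $\cH_q(\fqs)$.
\item[(b)] $G$ has an abelian normal subgroup of order prime to $p$ and of
index at most $C_0$.
\item[(c)] $|G|\ge q(q^2-1)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We go through the list of Mitchell \cite{M} and Hartley \cite{H}, recalled in
\cite[Sections 2 and 4]{MZ}. The only subfields of $\F_q$ are $\F_p$ and
$\F_q$. The subgroups of the two triangle stabilizers satisfy (b) with index at
most $6$. A group which fixes no point and no triangle either has order bounded
in terms of $p$, or contains $\PSL(2,q)$ or $\PSU(3,q)$. It therefore satisfies
(b) or (c).

Apart from (a), there remains the case in which $G$ fixes a rational point off
$\cH_q$. The action on the polar line then maps $G$ onto a subgroup $\bar G$ of
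$\PGL(2,q)$, with a central kernel of order dividing $q+1$. By Dickson's
theorem there are four possibilities. If $\bar G$ has a non-trivial normal
$p$-subgroup, then (a) holds. If $\bar G$ has a cyclic subgroup of order prime
to $p$ and index at most $2$, its preimage is abelian and (b) holds. If
$|\bar G|$ is bounded in terms of $p$, then (b) holds again. Otherwise
$\bar G\ge\PSL(2,q)$ and (c) holds.
\end{proof}

\section{Maximal fibre products over $\fqs$}\label{sec:constr}

In this section we fix integers $1\le h_1\le\dots\le h_k=h\le n$. By Lemma
\ref{seed} we can choose $\varphi_i\in\fqs[x]$ of level $h_i$ with
$S(\varphi_i)=qp^{h_i}$.

Let $W$ be the set of non-zero vectors $w\in\F_p^k$ whose last non-zero
coordinate equals $1$. If that coordinate is the $i$-th, we put $h(w)=h_i$ and
\begin{equation}\label{fw}
f_w(t,x)=\varphi_i(x)+\sum_{j<i}w_j\,\varphi_j(t^{\,i-j}x).
\end{equation}
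This polynomial has degree $p^{h(w)}+1$ in $x$, and its total degree is at most
$$d=k(p^h+1)\ge3.$$
Let $U_w\subseteq\A^1$ and $\cF_w$ be the open set and the sheaf attached to
$f_w$ by Theorem \ref{cohom}(i). For $t\in U_w$ the polynomial $f_w(t,x)$ has
level $h(w)$. Since $f_w(0,x)=\varphi_i(x)$, we have $0\in U_w$.

Twist $\cF_w$ so that the Frobenius at a point of $U_w(\F_{q^{2r}})$ is divided
by $(-q)^r$. Let $\rho_w$ be the semisimplification of the resulting
representation of the arithmetic fundamental group $\pi_1(U_w)$, and let $G_w$
be its image. Thus $\rho_w$ has degree $p^{h(w)}$, and
\begin{equation}\label{trace}
\operatorname{trace}\rho_w(\mathrm{Frob}_t)=(-1)^{r+1}q^{-r}S_r(f_w(t,x)),
\qquad t\in U_w(\F_{q^{2r}}).
\end{equation}

\begin{proposition}\label{order}
The group $G_w$ is finite, of order at most $p^{12h^2}$. For
$t\in U_w(\fqs)$, we have $\rho_w(\mathrm{Frob}_t)=1$ if and only if
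$S(f_w(t,x))=qp^{h(w)}$. In particular, $\rho_w(\mathrm{Frob}_0)=1$.
\end{proposition}

\begin{proof}
Let $\tau$ be the trace function on $G_w$. By \eqref{trace} and Lemma
\ref{values}, its values at Frobenius elements lie in the finite set
$\Sigma_{h(w)}$. These elements are dense by Chebotarev's theorem, so all the
values of $\tau$ lie in $\Sigma_{h(w)}$.

The linear span of $G_w$ is a semisimple algebra in characteristic zero, so the
trace form is non-degenerate on it. Choose a basis $\gamma_1,\dots,\gamma_s$ of
this algebra inside $G_w$. An element $\gamma\in G_w$ is determined by the
values $\tau(\gamma\gamma_j)\in\Sigma_{h(w)}$. Hence $G_w$ is finite.

It follows that $\tau(\gamma)=p^{h(w)}$ only for $\gamma=1$. Together with
\eqref{trace} for $r=1$, this proves the claims on Frobenius elements.

For the order we argue as in \cite{Bl}. Consider the class function
$\prod_\alpha(\tau-\alpha)$, where $\alpha$ runs over
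$\Sigma_{h(w)}\setminus\{p^{h(w)}\}$. It vanishes off the identity, and it is a
linear combination of characters with algebraic integers as coefficients. Its
mean value
$$|G_w|^{-1}\prod_\alpha\big(p^{h(w)}-\alpha\big)$$
is therefore a non-zero algebraic integer. All the conjugates of this number
have absolute value at most $(2p^h)^{4h+2}/|G_w|$. Hence
$|G_w|\le(2p^h)^{4h+2}\le p^{12h^2}$.
\end{proof}

\begin{proposition}\label{swan}
We have $\sum_{P\in\PP^1\setminus U_w}\big(1+\Sw_P(\rho_w)\big)\le34d^2$, the
sum being taken over geometric points.
\end{proposition}

\begin{proof}
Neither the twist nor the semisimplification changes the Swan conductors. By
Theorem \ref{cohom}(i) and (ii),
$$\sum_P\Sw_P(\rho_w)=\chi_c(U_w\times\A^1,\cL(f_w))+p^{h(w)}\chi_c(U_w).$$
The last term is at most $d$. The complement of $U_w\times\A^1$ in $\A^2$
consists of at most $d$ lines. On each of them $f_w$ has degree at most $d$, so
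the Euler characteristic there has absolute value at most $d$. By Theorem
\ref{cohom}(iii), the first term is then at most $(4d+5)^2+d^2$. Finally,
$\PP^1\setminus U_w$ has at most $d+1$ points. The total is at most
$17d^2+42d+26$, which does not exceed $34d^2$ since $d\ge3$.
\end{proof}

\begin{proposition}\label{parameter}
If $n\ge20h^2p^k$, there is $t\in\fqs^*$ such that, for every $w\in W$, the
polynomial $f_w(t,x)$ has level $h(w)$ and $S(f_w(t,x))=qp^{h(w)}$.
\end{proposition}

\begin{proof}
Let $U=\bigcap_wU_w$, and let $G$ be the image of $\pi_1(U)$ under
$\bigoplus_w\rho_w$. As $|W|<p^k$, Proposition \ref{order} gives
$|G|\le p^{12h^2p^k}$. Let $\cY\to\PP^1$ be the non-singular completion of the
corresponding connected \'etale $G$-cover of $U$. By Proposition \ref{order},
the point $0\in U(\fqs)$ splits completely in $\cY$. Hence $\cY$ has a rational
point and is absolutely irreducible.

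At a point $P\notin U$, the upper ramification groups of $G$ are trivial beyond
$b_P=\max_w\Sw_P(\rho_w)$. The part of the different lying over $P$ thus has
degree at most $|G|(1+b_P)$. Put $\beta=34d^2p^k$. Proposition \ref{swan} gives
$\sum_{P\notin U}(1+b_P)\le\beta$. Therefore $\PP^1\setminus U$ has at most
$\beta$ points, and $2g(\cY)\le\beta|G|$ by the Riemann--Hurwitz formula.

Since $d\le2kp^h$ and $p^k\ge2k$,
$$2\beta\le272\,k^2p^{2h+k}\le p^{9+3k+2h}\le p^{8h^2p^k}.$$
The assumption on $n$ now gives $q\ge2\beta|G|$. By the Hasse--Weil lower
bound,
$$|\cY(\fqs)|\ge q^2+1-q\beta|G|>q\beta|G|\ge(\beta+1)|G|.$$
So some rational point of $\cY$ lies over a point $t\in U(\fqs)$ with $t\ne0$.
Then $\rho_w(\mathrm{Frob}_t)=1$ for all $w$, and Proposition \ref{order}
applies.
\end{proof}

\begin{theorem}\label{main}
Let $1\le h_1\le\dots\le h_k$, and let $q=p^n$ with $n\ge20h_k^2p^k$. Then
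there is an $\fqs$-maximal curve of genus
$\frac{p-1}{2}\sum_{i=1}^kp^{\,h_i+i-1}$.
\end{theorem}

\begin{proof}
Take $t$ as in Proposition \ref{parameter}, and let $\cX$ be the non-singular
model of
$$y_i^p-y_i=\varphi_i(t^{\,k-i}x),\qquad i=1,\dots,k.$$
For $u\in\F_p^k$ put $F_u(x)=\sum_ju_j\varphi_j(t^{k-j}x)$. Suppose that the
last non-zero coordinate of $u$ is the $i$-th, and write $u=\lambda w$ with
$\lambda\in\F_p^*$ and $w\in W$. By \eqref{fw},
$F_u(x)=\lambda f_w(t,t^{k-i}x)$. As $t\ne0$,
$$\deg F_u=p^{h_i}+1,\qquad S(F_u)=q\,(\deg F_u-1).$$

All these degrees are prime to $p$. Hence $\cX$ is absolutely irreducible, and
$\cX\to\PP^1$ is a Galois cover with group $\F_p^k$, totally ramified at
infinity and unramified elsewhere. The character indexed by $u\ne0$ has
conductor $\deg F_u+1$. By the conductor-discriminant formula,
$$2g(\cX)=\sum_{u\ne0}(\deg F_u-1)=(p-1)\sum_{i=1}^kp^{i-1}p^{h_i}.$$
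Counting the affine points with additive characters, we obtain
$$|\cX(\fqs)|=1+q^2+\sum_{u\ne0}S(F_u)=q^2+1+2g(\cX)q.\qedhere$$
\end{proof}

\begin{corollary}\label{count}
For fixed $p$ and $n\to\infty$, we have
$|\Gamma(q^2)|\ge n^{(1/8-o(1))\log_pn}$.
\end{corollary}

\begin{proof}
Let $k=\lfloor\frac12\log_pn\rfloor$ and $H=\lfloor n^{1/4}/5\rfloor$, so that
$20H^2p^k\le n$. There are at least $(H/k)^k$ non-decreasing sequences of
length $k$ in $\{1,\dots,H\}$. The exponents $h_i+i-1$ are strictly increasing,
so they can be read off from the expansion of $2g/(p-1)$ in base $p$. Distinct
sequences therefore give distinct genera.
\end{proof}

\begin{corollary}\label{two}
Let $p=2$. A positive integer $g$ with exactly $k$ non-zero binary digits lies
in $\Gamma(q^2)$ whenever $n\ge20\cdot2^k(\log_2 2g)^2$. In particular, for
$0<\varepsilon<1$ and $n\to\infty$, a proportion $1-o(1)$ of the positive
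integers up to $n^{2-\varepsilon}$ lies in $\Gamma(q^2)$.
\end{corollary}

\begin{proof}
Write $g=\sum_i2^{b_i}$ with $0\le b_1<\dots<b_k$, and apply Theorem \ref{main}
with $h_i=b_i-i+2\le\log_2 2g$.

Now let $Y=n^{2-\varepsilon}$. By the law of large numbers, all but $o(Y)$
integers $g\le Y$ have $k\le(\frac12+\frac\varepsilon8)\log_2Y$. For these
integers $2^k\le n^{1-\varepsilon/4}$, so the first claim applies when $n$ is
large.
\end{proof}

\section{Genera which do not arise from quotients of $\cH_q$}\label{sec:list}

In this section $n$ is a prime, large in terms of $p$, and the implied
constants depend only on $p$. Note that $q\equiv p\pmod n$.

\subsection{The genera of quotients of $\cH_q$ modulo $n$}

We call a prime \emph{special} if it is congruent to $1$ modulo $n$.

\begin{lemma}\label{divisors}
Every divisor of $q^6-1$ is the product of a divisor of $p^6-1$ and of special
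primes. In particular, it is congruent modulo $n$ to a divisor of $p^6-1$, and
it is prime to $n$.
\end{lemma}

\begin{proof}
Let $r$ be a non-special prime divisor of $p^{6n}-1$. The order of $p$ modulo
$r$ divides $6n$ and is not divisible by $n$. Hence $r\mid(p^6-1)$, and $r\ne n$
because $n$ is large. Then $(p^{6n}-1)/(p^6-1)\equiv n\not\equiv0\pmod r$, so
$r$ divides $q^6-1$ and $p^6-1$ to the same power.
\end{proof}

\begin{proposition}\label{classes}
For $Y\ge2$, the elements $g\le Y$ of $\Gamma_{\cH}(q^2)$ lie in
$O((\log Y)^2)$ residue classes modulo $n$.
\end{proposition}

\begin{proof}
Let $g=g(\cH_q/G)$. We may assume $2\le g\le Y$. The Riemann--Hurwitz formula
then gives $2|G|\le q^2-q-2$, which excludes case (c) of Lemma
\ref{subgroups}.

\medskip
\noindent\emph{Case {\rm(a)}.} We use the notation of Theorem \ref{borel}.
Since $g>0$, we have $w<n$. If $v>n$, positivity would force $\delta=1$, and
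then $g$ would not be an integer. So $v\le n$, and both factors in the
numerator of $g$ are positive integers.
\begin{itemize}
\item Suppose $e\le p^2$. Then $n-w$ and $n-v$ are $O(\log Y)$, and $g$ takes
$O((\log Y)^2)$ values.
\item Suppose $e>p^2$ and $w=0$. Since $e$ divides $p^{\gcd(v,2n)}-1$, we have
$v\in\{0,n\}$. By Lemma \ref{divisors}, $e$ and $\delta$ lie in $O(1)$
invertible classes modulo $n$. Hence $g$ lies in $O(1)$ classes.
\item Suppose $e>p^2$ and $0<w<n$. Again $v\in\{0,n\}$. Now $e/\delta$ divides
$p-1$, so $\delta>2$, and positivity forces $v=0$. Thus
$$g=\frac{p^{n-w}-1}{2e/\delta}\left(\frac{q+1}{\delta}-1\right),$$
where the last factor is a positive integer. It follows that
$n-w=O(\log Y)$. By Lemma \ref{divisors}, $g$ lies in $O(\log Y)$ classes.
\end{itemize}

\noindent\emph{Case {\rm(b)}.} Let $A$ be the abelian normal subgroup given by
Lemma \ref{subgroups}, and let $T$ be the product of its Sylow subgroups for
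the special primes. Then $T$ is normal in $G$, and every divisor of $|T|$ is
congruent to $1$ modulo $n$. Since $|A|$ divides $(q^3+1)(q^2-1)$, Lemma
\ref{divisors} gives
$$m=[G:T]\le C_0(p^6-1)^2<n.$$
In particular, no special prime divides $m$.

We reduce \eqref{RH} modulo $n$. Suppose that the order of $\sigma\in G$ is
divisible by a special prime. Then the number of generators of
$\langle\sigma\rangle$ is divisible by $n$, and $\theta$ is constant on them.
Such elements therefore contribute $0$ modulo $n$.

Each coset of $T$ contains an element $s$ whose order has no special prime
factor. By the Schur--Zassenhaus theorem in $T\langle s\rangle$, the elements
of the coset with this property form a single $T$-conjugacy class. The size of
this class divides $|T|$, so it is congruent to $1$ modulo $n$. Choosing one
such element $s_j$ in each coset, we get
$$2mg\equiv\theta(s_1)+\dots+\theta(s_m)\pmod n.$$
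Since $q\equiv p\pmod n$, each $\theta(s_j)$ is congruent to an integer of
absolute value at most $p^2$. As $m=O(1)$ and $2m$ is invertible modulo $n$,
the genus $g$ lies in $O(1)$ classes.
\end{proof}

\subsection{Comparison with the spectrum}

\begin{theorem}\label{outside}
Let $p$ be any prime. For every sufficiently large prime $n$, there are at
least $2^{(\log_pn)^2/300}$ genera of $\fqs$-maximal curves which are not the
genus of $\cH_q/G$ for any $G\le\PGU(3,q)$.
\end{theorem}

\begin{proof}
Let $m=\lfloor\frac18\log_pn\rfloor$ and $H=\lfloor2^{m/3}\rfloor$. For a
subset $I\subseteq\{1,\dots,m\}$ and an $m$-element subset
$J\subseteq\{m+1,\dots,H\}$, put
$$g(I,J)=\frac{p-1}2\sum_{a\in I\cup J}p^a\le p^{H+1}.$$
These integers are pairwise distinct. If $a_1<\dots<a_k$ are the elements of
$I\cup J$, then $h_i=a_i-i+1$ is a non-decreasing sequence in $\{1,\dots,H\}$,
and $k\le 2m$. Since $20H^2p^{2m}\le20p^{3m}\le n$, Theorem \ref{main} gives
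$g(I,J)\in\Gamma(q^2)$.

Fix $J$. The $2^m$ sums $\sum_{a\in I}p^a$ are distinct and smaller than $n$.
Hence the integers $g(I,J)$ lie in $2^m$ distinct classes modulo $n$. By
Proposition \ref{classes} with $Y=p^{H+1}$, the elements of
$\Gamma_{\cH}(q^2)$ up to $Y$ meet only $O(H^2)=O(2^{2m/3})$ classes. So, for
large $n$, there is some $I$ with $g(I,J)\notin\Gamma_{\cH}(q^2)$.

Letting $J$ vary, we obtain for large $n$
$$|\Gamma(q^2)\setminus\Gamma_{\cH}(q^2)|\ge\binom{H-m}{m}
\ge\Big(\frac{H-m}{m}\Big)^m\ge2^{m^2/4}\ge2^{(\log_pn)^2/300}.\qedhere$$
\end{proof}

\begin{theorem}\label{density}
Let $p=2$ and $0<\varepsilon<1$. As $n\to\infty$ through the primes, all but
$o(n^{2-\varepsilon})$ of the positive integers $g\le n^{2-\varepsilon}$ lie in
$\Gamma(q^2)\setminus\Gamma_{\cH}(q^2)$.
\end{theorem}

\begin{proof}
By Corollary \ref{two}, all but $o(n^{2-\varepsilon})$ of them lie in
$\Gamma(q^2)$. By Proposition \ref{classes}, only
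$O(n^{1-\varepsilon}(\log n)^2)$ of them lie in $\Gamma_{\cH}(q^2)$.
\end{proof}

\end{document}
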